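# A short proof of the Mackey–Gleason theorem for JBW\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every bounded finitely additive vector measure on the projections of a JBW\*-algebra without type $I_2$ summand extends to a bounded linear operator. The main observation is that the distance from a real measure to the linear functionals, computed corner by corner, is itself an invariant measure, and hence a trace. Adding this trace to a best linear approximation, and subtracting it, shows that the distance is zero. The only Gleason-type result we assume is Gleason's theorem for $\mathbb R^3$.

## 1. Introduction

Let $\mathfrak J$ be a JBW\*-algebra. Its self-adjoint part $M$ is a JBW-algebra, with projection lattice $P(M)$. A *measure* is a bounded map $\mu$ from $P(M)$ to a Banach space such that $\mu(p+q)=\mu(p)+\mu(q)$ whenever $p\perp q$.

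**Theorem A.** *Suppose that $M$ has no direct summand of type $I_2$, and let $X$ be a Banach space. Every measure $\mu:P(M)\to X$ extends uniquely to a bounded real-linear operator $M\to X$. If $X$ is complex, $\mu$ extends uniquely to a bounded complex-linear operator $\mathfrak J\to X$.*

**Previous work.** Gleason [9] treated positive countably additive measures on $B(H)$. Christensen [7] and Yeadon [15] settled positive measures on von Neumann algebras; see Maeda's exposition [12]. Bunce and Wright settled positive measures on JBW-algebras [3, 4] and vector measures on von Neumann algebras [5, 6]. Theorem A is due to Escolano, Peralta and Villena [8], who also discuss earlier work of Matveichuk. Arzikulov [2] has since treated positive measures on some type I Jordan algebras outside the JBW class.

The proof in [8] is the only complete proof of Theorem A that I know. Like its predecessors, it has separate arguments for type $I_n$, for properly non-modular algebras and for modular algebras. The last two find projections at which $\mu$ is almost block diagonal, dilate pairs of positive elements to orthogonal projections, and control the accumulated errors. The modular case also requires a long analysis of the extreme values of $\mu$ on projections of prescribed trace.

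**What is new.** We replace these three arguments by a short proof of the following criterion, which has no restriction on type.

**Theorem B.** *Let $M$ be any JBW-algebra, and let $\mu$ be a real measure, extended to $M$ by spectral integration. Then $\mu$ is linear if and only if*
$$\mu(u+v)=\mu(u)+\mu(v)\quad\text{for all symmetries }u,v\in M.\tag{S}$$

The proof, in Section 4, has three steps.

1. Differentiating (S) shows that $\mu$ is exactly linear on every off-diagonal Peirce space.
2. Consequently, the distance $d(e)$ from $\mu$ to the linear functionals on the corner $M_e$ is additive in $e$ and invariant under symmetries.
3. Such an invariant measure is linear (Section 3), and this forces $d=0$.

Section 5 verifies (S) when there is no type $I_2$ summand. That section follows the classical outline of Christensen and Bunce–Wright, including their use of matrix subalgebras and isoclinic projections. Its new ingredient is the splitting in Lemma 7, which proves continuity without the Fillmore-type theorem, trace computations or modular/non-modular distinction used in [8].

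We use no result of [8], and neither the positive case nor the von Neumann case of Theorem A. Both cases are therefore reproved here.

## 2. Preliminaries

Write $Z$ for the centre of $M$. Put $U_ax=2a\circ(a\circ x)-a^2\circ x$, and $M_e=U_eM$ for $e\in P(M)$. A *symmetry* is an element $s$ with $s^2=1$. The map $U_s$ is then an involutive automorphism fixing $Z$ pointwise.

Write $p\sim q$ if $q=U_sp$ for a single symmetry $s$, and $p\precsim q$ if $p\sim q'\le q$ for some $q'$. These relations are preserved by automorphisms and by multiplication by central projections. We do not assume that they are transitive. We put $\operatorname{sgn}0=0$.

### Quoted results

Besides basic spectral theory, we use four classical results.

**(F1) Gleason's theorem** [9]. Every positive measure on the projections of $H_3(\mathbb R)$, the real symmetric $3\times3$ matrices, extends to a linear functional. Adding a multiple of the trace gives the same conclusion for every bounded real measure.

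**(F2) The Shirshov–Cohn theorem.** The JBW-subalgebra generated by $1$ and two elements is isomorphic to a weakly closed Jordan algebra of self-adjoint operators, that is, a JW-algebra. (The norm-closed version is [11, 7.2.5]. The weak\* closure of that subalgebra is a direct summand of its bidual.)

All associative products below are computed in such representations. There $U_ax=axa$, and $xay+yax$ belongs to the subalgebra whenever $x,a,y$ do. Finitely many orthogonal projections $e_1,\dots,e_n$ count as one generator, since they are polynomials in $\sum_j je_j$.

**(F3) Comparison of projections** [11, 5.2.3, 5.2.13, 5.2.17]. Let $p,q\in P(M)$.

- We have $p\vee q-p\sim q-p\wedge q$.
- There is a central projection $z$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$.
- The centre of $M_p$ is $Zp$. Thus $p$ is *abelian*, meaning that $M_p$ is associative, exactly when every subprojection of $p$ equals $zp$ for some central projection $z$.

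**(F4) Existence of the trace.** Suppose $M$ contains no infinite orthogonal family of nonzero projections with $e_i\sim e_j$ for all $i,j$. Then there is a positive linear map $\tau:M\to Z$ with $\tau|_Z=\mathrm{id}$ and $\tau U_s=\tau$ for every symmetry $s$.

Indeed, such an algebra is modular ([11, 7.6.3]; see also [10, Proposition 7.10]). It is the direct sum of a JW-algebra and an algebra $C(\Omega,H_3(\mathbb O))$ [13, Theorem 3.9]. Take Topping's centre-valued trace [14, Theorem 26] on the first summand, and the normalised matrix trace on the second.

### Two ways to exchange projections

*Orthogonal projections.* A *link* between orthogonal projections $e,f$ is an element $w\in M$ with $w^2=e+f$ and $2e\circ w=w$. It satisfies
$$w\in M_{e+f},\qquad 2f\circ w=w,\qquad we=fw.$$
The symmetry $w+1-e-f$ exchanges $e$ and $f$, and fixes every projection orthogonal to both. Conversely, if $e\perp f$ and $ses=f$ for a symmetry $s$, then $es+se$ is a link. Applying the symmetry of a link gives (L1) below, and adding links gives (L2).

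**(L1)** If $e,f,g$ are mutually orthogonal, $e\sim f$ and $e\sim g$, then $f\sim g$.

**(L2)** If $e_i\sim f_i$ for each $i$, and all these projections are mutually orthogonal, then $\sum e_i\sim\sum f_i$.

*Close projections.* Suppose $\|p-q\|<1$, and put $t=p+q-1$. Then $tp=qt$, $tq=pt$ and $ptp=t^2p$. Also $t^2=1-(p-q)^2$ is invertible. Hence $c=|t|$ commutes with $p$, and $s=\operatorname{sgn}t$ is a symmetry, with
$$sps=q,\qquad psp=cp,\qquad c\ge(1-\|p-q\|^2)^{1/2}.\tag{1}$$

### Spectral integration

Until Section 6, measures are real-valued. We recall the usual quasi-linear extension of a measure $\mu$ (cf. [1, 5]).

In an associative JBW-subalgebra, the projections form a Boolean algebra and have dense linear span. The rule $\sum\lambda_ip_i\mapsto\sum\lambda_i\mu(p_i)$ is well defined on this span. If the $p_i$ are orthogonal with sum $e$, and $|\lambda_i|\le1$, then
$$\Big|\sum\lambda_i\mu(p_i)\Big|\le\sum|\mu(p_i)|=\mu(p)-\mu(e-p),$$
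where $p$ is the sum of those $p_i$ with $\mu(p_i)\ge0$. So the rule extends uniquely to a bounded linear functional on the subalgebra.

These functionals are compatible, and define a function on $M$ that we still call $\mu$. It is homogeneous, and additive on elements of orthogonal corners. It depends linearly on the measure. We call the measure *linear* if this function is linear.

The displayed estimate also shows that
$$\|\mu\|_e:=\sup\{|\mu(a)|:a\in M_e,\ \|a\|\le1\}=\sup_{p\le e}\big(\mu(p)-\mu(e-p)\big).$$
In particular, $\|\mu\|:=\|\mu\|_1$ is the supremum of $\mu$ over the symmetries. The last expression gives
$$\|\mu\|_e+\|\mu\|_f\le\|\mu\|_{e+f}\quad\text{if }e\perp f,\tag{2}$$
$$\|\mu\|_e=\mu(e)\quad\text{if }\mu\text{ is positive}.\tag{3}$$

## 3. Invariant measures

A measure $\nu$ is *invariant* if $\nu(p)=\nu(q)$ whenever $p\sim q$. The next lemma is routine dimension theory.

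**Lemma 1.** *Every positive invariant measure $d$ on a JBW-algebra is linear.*

*Proof.* **Uniqueness.** We first show that an invariant measure $\nu$ vanishing on central projections is zero. Given $p$, compare $p$ with $1-p$. This gives a central projection $z$ and projections
$$a:=zp\sim a'\le z-a,\qquad b:=(1-z)(1-p)\sim b'\le1-z-b.$$
Then
$$2\nu(p)=2\nu(a)-2\nu(b)=\nu\big(a+a'+(1-z-b-b')\big).$$
The last argument is a projection. Hence $2\sup_{P(M)}|\nu|\le\sup_{P(M)}|\nu|$, and $\nu=0$.

**The finite case.** If $M$ satisfies the hypothesis of (F4), then $x\mapsto d(\tau(x))$ is an invariant bounded linear functional that agrees with $d$ on $Z$. By uniqueness, it equals $d$.

**Reduction to the finite case.** Call a central projection *paradoxical* if it is an orthogonal sum $a+b+c+r$ with
$$a\sim b,\qquad a\sim c,\qquad a\sim b+c,\qquad r\precsim a.$$
Then $d(a)=2d(a)$, so $d$ vanishes on $a,b,c$ and $r$. Let $z$ be the sum of a maximal orthogonal family of nonzero paradoxical projections. By (L2), $z$ is paradoxical, so $d$ vanishes on $zM$. We may thus pass to $(1-z)M$ and assume that there is no nonzero paradoxical projection.

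We claim that the hypothesis of (F4) now holds. Otherwise, take a maximal infinite orthogonal family $(e_i)$ of nonzero projections with $e_i\sim e_j$ for all $i,j$. Fix a member $e_0$, and put $r=1-\sum e_i$. Maximality and (L1) exclude $e_0\precsim r$. Comparison therefore gives a central projection $y\ne0$ with $yr\precsim ye_0$.

Split the index set into three sets of equal cardinality, the first containing $0$. Let $a,b,c$ be the corresponding sums of the $ye_i$. By (L2), $y=a+b+c+yr$ is paradoxical, a contradiction. ∎

## 4. Proof of Theorem B

Necessity is clear, so assume (S). Replacing $v$ by $-v$ gives $\mu(u-v)=\mu(u)-\mu(v)$. Thus (S) is equivalent to
$$\mu(p-q)=\mu(p)-\mu(q)\qquad(p,q\in P(M)).\tag{S$'$}$$
In this form it clearly passes to corners.

**Lemma 2.** *For every symmetry $s$, the function $\ell_s(a)=\mu(a-U_sa)$ is a bounded linear functional on $M$.*

*Proof.* First, for every $a\in M$ and every symmetry $u$,
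$$|\mu(a)-\mu(u)|\le3\|\mu\|\,\|a-u\|.\tag{4}$$
Indeed, the spectrum of $a$ lies within $\|a-u\|$ of $\{-1,1\}$. So the symmetry $v=2\chi_{[0,\infty)}(a)-1$ satisfies $\|a-v\|\le\|a-u\|$ and $\|v-u\|\le2\|a-u\|$. Since $v$ is a function of $a$, condition (S) gives $\mu(a)-\mu(u)=\mu(a-v)+\mu(v-u)$. This proves (4).

It suffices to show that $\mu$ is additive on $T=\{x:U_sx=-x\}$, which contains every $a-U_sa$. An element $x\in T$ anticommutes with $s$, so $x^2$ commutes with $s$. Hence, for small real $t$,
$$u_x(t)=tx+s\circ(1-t^2x^2)^{1/2}=s+tx+O(t^2)$$
is a symmetry. Since $u_x(t)-u_x(-t)=2tx$, condition (S) gives
$$\mu(u_x(t))-\mu(u_x(-t))=2t\mu(x).\tag{5}$$

Let $x,y\in T$ and $m=(x+y)/2$. Then $\frac12(u_x(t)+u_y(t))=u_m(t)+O(t^2)$. By (S) and (4),
$$\mu(u_x(t))+\mu(u_y(t))=2\mu(u_m(t))+O(t^2).$$
Subtract the same relation at $-t$, use (5), divide by $2t$, and let $t\to0$. We obtain $\mu(x)+\mu(y)=2\mu(m)=\mu(x+y)$. ∎

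Now define
$$d(e)=\inf_{\varphi\in M^*}\|\mu-\varphi\|_e\qquad(e\in P(M)).$$
Every bounded functional on $M_e$ extends to $M$, so $d(e)$ may be computed in any corner containing $e$.

**Lemma 3.** *The function $d$ is a positive invariant measure.*

*Proof.* Clearly $0\le d\le\|\mu\|$. By (S$'$), the measures $\mu U_s$ and $\mu-\ell_s$ coincide. Therefore
$$\|\mu-\varphi\|_{U_se}=\|\mu U_s-\varphi U_s\|_e=\|\mu-(\ell_s+\varphi U_s)\|_e.$$
By Lemma 2, the map $\varphi\mapsto\ell_s+\varphi U_s$ is a bijection of $M^*$. Hence $d(U_se)=d(e)$.

Let $e\perp f$. By (2), $d(e)+d(f)\le d(e+f)$. For the reverse inequality, pass to $M_{e+f}$, so that $e+f=1$ and $s=e-f$ is a symmetry. Every symmetry $u$ satisfies $u+U_su=2(U_eu+U_fu)$, so (S) gives
$$\mu(u)=\tfrac12\mu(u+U_su)+\tfrac12\mu(u-U_su)=\mu(U_eu)+\mu(U_fu)+\tfrac12\ell_s(u).$$
Given $\varphi,\psi\in M^*$, put $\rho=\varphi U_e+\psi U_f+\frac12\ell_s\in M^*$. Then
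$$(\mu-\rho)(u)=(\mu-\varphi)(U_eu)+(\mu-\psi)(U_fu)\le\|\mu-\varphi\|_e+\|\mu-\psi\|_f.$$
Take the supremum over $u$, and then the infimum over $\varphi$ and $\psi$. This gives $d(1)\le d(e)+d(f)$. ∎

*End of the proof of Theorem B.* The function $\varphi\mapsto\|\mu-\varphi\|$ on $M^*$ is weak\* lower semicontinuous and has bounded sublevel sets. It therefore attains its minimum at some $\varphi_0$. Put $\nu=\mu-\varphi_0$. For each projection $e$, inequality (2) and Lemma 3 give
$$d(e)+d(1-e)\le\|\nu\|_e+\|\nu\|_{1-e}\le\|\nu\|=d(1)=d(e)+d(1-e).$$
The first inequality holds term by term, so $\|\nu\|_e=d(e)$. In particular $|\nu(e)|\le d(e)$ for all $e$. Thus both $d+\nu$ and $d-\nu$ are positive measures.

By Lemmas 1 and 3, $d$ is linear. So $\varphi_0\mp d$ are competitors in the infimum defining $d(e)$. Using (3), we get
$$d(e)\le\|\nu\pm d\|_e=\|d\pm\nu\|_e=d(e)\pm\nu(e).$$
Both signs are allowed, so $\nu(e)=0$. Hence $\mu=\varphi_0$. ∎

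## 5. Verifying (S)

In this section $M$ has no summand of type $I_1$ or $I_2$, and $\mu$ is any real measure. Say that a pair of projections $(p,q)$ *has room* if some projection $g\sim p$ is orthogonal to both $p$ and $q$.

**Lemma 4.**

(a) *Every projection is an orthogonal sum $p_0+p_1+p_2$ with $p_0$ abelian and $p_1\sim p_2$.*

(b) *Every pair $(p,q)$ of abelian projections has room.*

*Proof.* (a) Under the given projection $p$, take a maximal family of pairs $e_i\sim f_i$ of nonzero projections, all mutually orthogonal. Put $p_1=\sum e_i$, $p_2=\sum f_i$ and $p_0=p-p_1-p_2$. Then $p_1\sim p_2$ by (L2).

If $e\le p_0$, compare $e$ with $p_0-e$. By maximality, the resulting central projection $z$ satisfies $ze=0$ and $(1-z)(p_0-e)=0$. So $e=(1-z)p_0$, and $p_0$ is abelian.

(b) Put $r=1-p\vee q$. Choose a central projection $z$ with $(1-z)p\precsim(1-z)r$ and $zr\precsim zp$. Since $p$ is abelian, $zr\sim yp$ for a central projection $y\le z$. The central projection $k=z-y$ then satisfies $kr=0$, so
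$$k=kp+k(p\vee q-p).$$
Both terms are abelian, by (F3). Hence $kM$ is of type $I_2$ on the product of their central covers, and of type $I_1$ on the rest. This forces $k=0$. Thus $zp\sim zr$, and (L2) gives $p\precsim r$. ∎

**Lemma 5.** *If $w$ links $e$ and $f$, then $\mu$ is linear on $\operatorname{span}\{e,f,w\}$.*

*Proof.* We may assume $e\neq0$. Suppose first that $(e,f)$ has room, and let $w'$ link $e$ to a projection $g\perp e+f$. Since $w=2f\circ(w+w')$, all five elements lie in the algebra generated by $e+2f+3g$ and $w+w'$. So (F2) applies.

The operators $v_1=e$, $v_2=we$ and $v_3=w'e$ satisfy $v_i^*v_j=\delta_{ij}e$. Hence the $v_iv_j^*$ are matrix units. Each $v_iv_j^*+v_jv_i^*$ has the form $xey+yex$ with $x,y\in\{1,w,w'\}$, and so lies in $M$. These elements span a copy of $H_3(\mathbb R)$ containing $e,f,w$. Now apply (F1).

In general, write $e=e_0+e_1+e_2$ as in Lemma 4(a). Then $w_i=2e_i\circ w$ links $e_i$ and $f_i=U_we_i$, with $\sum w_i=w$ and $\sum f_i=f$. Each pair $(e_i,f_i)$ has room: use Lemma 4(b) for $i=0$, the projection $e_2$ for $i=1$, and $e_1$ for $i=2$. The corners $M_{e_i+f_i}$ are orthogonal, so
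$$\mu(\alpha e+\beta f+\gamma w)=\sum_i\mu(\alpha e_i+\beta f_i+\gamma w_i).$$
The right side is linear in $(\alpha,\beta,\gamma)$. ∎

**Lemma 6.** *If $(p,q)$ has room and $\delta=\|p-q\|<1$, then $|\mu(p)-\mu(q)|\le2\|\mu\|\delta$.*

*Proof.* Assume $\delta>0$ and put $\lambda=(1-\delta^2)^{1/2}$. Following the isoclinic method of [7, 3], we construct a projection $h$ at a constant angle to both $p$ and $q$.

Let $w$ link $p$ to a projection $g$ orthogonal to $p$ and $q$. Since $w=2g\circ(q+w)$, we can work in the algebra generated by $1$, $p+2g$ and $q+w$. Take $s$ and $c$ from (1). As $wp=gw$, we have $pwp=0$ and $pswp=sqgw=0$. Since $1+c\ge2\lambda^2$, we can define commuting elements of $M_p$ by
$$a=\lambda(1+c)^{-1}p,\qquad b=\big(1-2\lambda^2(1+c)^{-1}\big)^{1/2}p.$$
The operator $v=(1+s)a+wb$ satisfies
$$v^*v=2(1+c)a^2+b^2=p,\qquad pv=psv=(1+c)a=\lambda p,\qquad qv=\lambda sp.$$
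Hence
$$h=vv^*=(1+s)a^2(1+s)+wb^2w+\big((1+s)ab\,w+w\,ab(1+s)\big)$$
is a projection in $M$. For both $r=p$ and $r=q$, it satisfies $rhr=\lambda^2r$ and $hrh=\lambda^2h$.

Fix either $r$, and put $y=(\lambda\delta)^{-1}(1-r)hr$. Then $y^*y=r$, and $f:=yy^*=\delta^{-2}U_{1-r}h$ is a projection in $M$ orthogonal to $r$. The element $y+y^*\in M$ links $r$ and $f$, and
$$h=\lambda^2r+\delta^2f+\lambda\delta(y+y^*).$$
It follows that $(h-r)^2=\delta^2(r+f)$. By Lemma 5,
$$|\mu(h)-\mu(r)|=|\mu(h-r)|\le\|\mu\|\delta.$$
Add the estimates for $r=p$ and $r=q$. ∎

**Lemma 7.** *The measure $\mu$ is norm continuous on $P(M)$.*

*Proof.* Let $p,q,r$ be projections with $r\le p$, and put $\delta=\|p-q\|$. The range projection $r'$ of $qrq$ satisfies
$$r'\le q,\qquad q-r'\perp r,\qquad\|r'-r\|\le3\delta.\tag{6}$$
The first assertion is clear, and the second follows from $(q-r')r(q-r')=0$. For the third, $qrq$ has the same nonzero spectrum as $rqr$. This lies in $[1-\delta,1]$, because $\|rqr-r\|\le\delta$. So $\|r'-qrq\|\le\delta$, while $\|qrq-r\|=\|qrq-prp\|\le2\delta$.

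Now suppose $\delta<1/16$, and write $p=p_0+p_1+p_2$ as in Lemma 4(a). Apply (6) to the triple $(p,q,p_0)$ to obtain $q_0$. Apply it again to $(p-p_0,q-q_0,p_2)$ to obtain $q_2$. Put $q_1=q-q_0-q_2$. Then $q_1\perp p_2$, and
$$\|p_0-q_0\|\le3\delta,\qquad\|p_2-q_2\|\le12\delta,\qquad\|p_1-q_1\|\le16\delta.$$

All three pairs have room.

- The projection $q_0$ is abelian, since $q_0\sim p_0$ by (1). So Lemma 4(b) applies to $(p_0,q_0)$.
- For $(p_1,q_1)$, take $g=p_2$.
- For $(p_2,q_2)$, take $g=q_1$. Indeed, the symmetry $\operatorname{sgn}(p_1+q_1-1)$ exchanges $p_1$ and $q_1$. It fixes $p_2$, which is orthogonal to both. So it carries $p_1\sim p_2$ to $q_1\sim p_2$.

Lemma 6 now gives $|\mu(p)-\mu(q)|\le62\|\mu\|\delta$. ∎

**Proposition 8.** *The measure $\mu$ satisfies* (S).

*Proof.* Given symmetries $u,v$, put $a=(u+v)/2$ and $b=(u-v)/2$. Then
$$ab=-ba,\qquad a^2+b^2=1.\tag{7}$$
We show that (7) implies $\mu(a+b)=\mu(a)+\mu(b)$. Applying this to $(a,b)$ and $(a,-b)$, and adding, gives (S).

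Suppose first that $a^2$ has finite spectrum. Its spectral projections commute with $a$ and $b$. Cutting by them reduces the claim to the case $a^2=\alpha^2k$, $b^2=\beta^2k$, where $k$ is a projection and $\alpha,\beta\ge0$. If $\alpha\beta=0$, there is nothing to prove. Otherwise $a=\alpha(e-f)$ for projections $e,f$ with sum $k$, and $b/\beta$ links $e$ and $f$. So Lemma 5 applies.

In general, put $\theta=\arccos|a|=\arcsin|b|$. Choose finite-valued Borel functions $g_n$ on $[0,\pi/2]$ that fix both endpoints and converge uniformly to the identity. Set
$$a_n=\operatorname{sgn}(a)\cos g_n(\theta),\qquad b_n=\operatorname{sgn}(b)\sin g_n(\theta).$$
These are odd Borel functions of $a$ and $b$ respectively, so they anticommute. The endpoint condition gives $a_n^2=\cos^2g_n(\theta)$ and $b_n^2=\sin^2g_n(\theta)$. By the first case,
$$\mu(a_n+b_n)=\mu(a_n)+\mu(b_n).$$

Now $a_n\to a$ in norm within the associative JBW-algebra generated by $1$ and $a$, so $\mu(a_n)\to\mu(a)$. Likewise $\mu(b_n)\to\mu(b)$. Finally, the symmetries $a_n+b_n$ converge in norm to the symmetry $a+b$. Since $\mu(2p-1)=2\mu(p)-\mu(1)$, Lemma 7 gives $\mu(a_n+b_n)\to\mu(a+b)$. ∎

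## 6. Proof of Theorem A

A real measure is linear on the type $I_1$ summand of $M$, because that summand is associative. It is linear on the complementary summand by Proposition 8 and Theorem B. Hence it is linear on $M$.

The passage to vector measures is the Hahn–Banach argument of Bunce and Wright [5]. Let $\mu:P(M)\to X$ be a measure, and put $K=\sup_p\|\mu(p)\|$. For each real-linear functional $\xi$ on $X$ of norm at most one, the real measure $\xi\mu$ is linear and has norm at most $2K$. Taking the supremum over $\xi$ gives
$$\Big\|\sum_{i=1}^n\lambda_i\mu(p_i)\Big\|\le2K\Big\|\sum_{i=1}^n\lambda_ip_i\Big\|$$
for arbitrary projections $p_i$ and real numbers $\lambda_i$.

Thus $\sum\lambda_ip_i\mapsto\sum\lambda_i\mu(p_i)$ is well defined and bounded on the span of $P(M)$, which is dense in $M$. It extends uniquely to a bounded linear operator $T:M\to X$. If $X$ is complex, then $a+ib\mapsto Ta+iTb$ is the unique bounded complex-linear extension to $\mathfrak J=M+iM$. ∎
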